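\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Remark}
\newtheorem{ejplo}[thm]{Example}

\begin{document}

\title{The genus of a linear code and the complexity\\ of constructing AG codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every linear code is an Algebraic Geometry code $C_L(D,G)$ on some curve. Over a
fixed finite field, we prove that the length of the code plus the least genus of
such a curve equals, up to a subpolynomial factor, the least size of a sparse
linear system describing the code. A system of size $s$ is realized on a curve of
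genus $O(s\log^4s)$ which depends only on $s$. Conversely, every AG code of length
$n$ on a curve of genus $g$ is described by a system of size $(n+g)^{1+o(1)}$. It
follows that computing dimensions of Riemann--Roch spaces on a preprocessed curve
has the same complexity exponent as computing the rank of a sparse matrix, and
that computing Weierstrass semigroups is at least as hard.

{\bf MSC2020}: 14Q05 -- 94B27 -- 68Q25
\end{abstract}

\section{Introduction}

Goppa's construction takes a curve $X$ over a finite field $\F$, a sum
$D=P_1+\dots+P_n$ of distinct rational points and a divisor $G$ disjoint from $D$.
It returns the Algebraic Geometry code (AG code)
$$C_L(D,G)=\{(f(P_1),\dots,f(P_n))\;:\;f\in\LL(G)\}.$$
Campillo and Farr\'an \cite{CF} reduced the effective use of these codes to two
problems, the computation of $\LL(G)$ and that of Weierstrass semigroups, and
solved both by the Brill--Noether method. Faster algorithms for Riemann--Roch
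spaces followed \cite{Hess,KM,ACL}, as well as fast encoders for particular
families of curves \cite{NW,CG,Li}. Behind this work lies a general question: how
much structure, and so how much computational advantage, does a curve of given
genus provide?

With no bound on the genus it provides none. Pellikaan, Shen and van Wee
\cite{PSW} asked which linear codes are algebraic-geometric and proved that all of
them are, if $\deg G$ is unrestricted (see \cite{Sri} for another proof). Their
curves have genus exponential in the dimension of the code. At the other extreme,
when the genus is a small fraction of the length and $\deg G$ lies in a suitable
range, a decoder can be recovered from a generator matrix alone \cite{CMP}. The
quantity to understand is therefore the \emph{genus} $g(C)$ of a code $C$: the
least genus of a curve on which $C=C_L(D,G)$.

The aim of this paper is to identify it with a quantity from the theory of codes on
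graphs \cite{For}. A homogeneous linear system in unknowns
$c_1,\dots,c_n,y_1,\dots,y_l$ \emph{describes} $C\subseteq\F^n$ if $C$ is the
projection of its solution space to the coordinates $c_i$. Its \emph{size} is the
number of unknowns plus the number of non-zero coefficients. Let $s(C)$ be the
least size of a system describing $C$. With $s=s(C)$ and $M=n+g(C)$, we prove for
every linear code that
$$g(C)=O(s\log^4s),\qquad s(C)\le M\exp\bigl(O(\sqrt{\log M\log\log M})\bigr).$$
Thus $n+g(C)=s(C)^{1+o(1)}$. The first bound gives, to our knowledge, the first
evidence that the two problems above require quadratic time in the genus. The
second shows that, for dimensions of Riemann--Roch spaces, sparse linear algebra is
the only obstacle.

For the first bound we use fibre products of double covers, a familiar tool in
coding theory \cite{GV}. We build a curve with rational points indexed by the
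vertices and edges of a hypercube (section {\bf 2}), and we lay out any linear
system on it with a Bene\v s network (section {\bf 3}). For the second bound we
prove a Brill--Noether theorem with adjoints of very small degree in many variables
(section {\bf 4}). It rests on Couveignes' idea of describing a global field by a
few small local equations \cite{Cou}, and on the classical trace formula for the
B\'ezoutian \cite{SS}. The passing conditions are then imposed with the multipoint
evaluation method of \cite{BGKM} (section {\bf 5}). The consequences for the
construction of AG codes are in section {\bf 6}.

Throughout, $\F=\F_q$ is fixed, of characteristic $p$. Implied constants depend
only on $q$, and estimates are meant for large values of the parameters. Curves are
smooth, projective and absolutely irreducible, points are closed points, and
$\ell(G)=\dim\LL(G)$.

\section{Fibre products of double covers}

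In this section we construct the curves on which all codes will be realized.

\begin{defi}
A non-constant function $h$ on a curve $Y$ is \emph{admissible} if its poles are
simple and, for $q$ odd, the zeros of $1+4h$ are simple. These poles and zeros form
its \emph{branch set} $B(h)$. A family of admissible functions is admissible if the
branch sets are pairwise disjoint.
\end{defi}

\begin{prop}\label{fibre}
Let $h_1,\dots,h_k$ be an admissible family on $Y$. The equations $z_i^2-z_i=h_i$
define a curve $X$ over $\F$ and a cover $\pi:X\to Y$ of degree $2^k$, with
$$2g_X-2=2^k\Bigl(2g_Y-2+\sum_i\deg h_i\Bigr).$$
If $H_i$ is the pole divisor of $z_i$ and $z_I=\prod_{i\in I}z_i$, then for every
divisor $A$ on $Y$
$$\LL(\pi^*A+H_1+\dots+H_k)=\bigoplus_{I\subseteq\{1,\dots,k\}}z_I\,\LL(A).$$
\end{prop}

\begin{proof}
Let $Q$ be a point of $Y$. If $Q\notin B(h_j)$, the discriminant $1+4h_j$ is a unit
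at $Q$, so $\OO_Q[z_j]$ is \'etale over $\OO_Q$. Suppose that $Q\in B(h_i)$, and
let $\OO'$ be the \'etale $\OO_Q$-algebra generated by the $z_j$ with $j\ne i$. Put
$w=1/z_i$ if $Q$ is a pole of $h_i$, and $w=2z_i-1$ otherwise. Then
$$w^2+w/h_i-1/h_i=0\qquad\text{or}\qquad w^2=1+4h_i,$$
and this equation is Eisenstein at every maximal ideal of $\OO'$. Hence each $z_i$
generates a ramified quadratic extension of the field generated by the preceding
ones. So the degree is $2^k$ and the constant field does not grow. Moreover, the
integral closure of $\OO_Q$ is $\OO'[w]$.

Above a pole of $h_i$, the sections of $\OO(H_i)$ are $z_i\OO'[w]=\OO'+z_i\OO'$.
Thus, for every $Q$, the sections of $\OO(\sum H_j)$ above $Q$ form a free
$\OO_Q$-module with basis $\{z_I\}$. This gives the direct sum.

For $q$ odd, $B(h_i)$ has degree $2\deg h_i$ and the different exponent above it
is $1$. For $q$ even, it has degree $\deg h_i$ and the exponent is $2$. The Hurwitz
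formula gives the genus.
\end{proof}

We shall use the following consequence of Weil's theorem for ray class
$L$-functions \cite[Ch.~9]{Ros}. Let $\mathfrak m\ge0$ be a divisor on $Y$, and let
$h_{\mathfrak m}\le(1+\sqrt q)^{2g_Y}q^{\deg\mathfrak m}$ be the number of ray
classes of degree zero modulo $\mathfrak m$. Then the number of points in any ray
class of degree $e\geq1$ is
\begin{equation}\label{weil}
\frac{q^e}{e\,h_{\mathfrak m}}+O\bigl((g_Y+\deg\mathfrak m+1)\,q^{e/2}\bigr).
\end{equation}

\begin{lem}\label{exist}
There is a constant $c\ge2$ with the following property. Let $S\subseteq T$ be sets
of rational points of $Y$, let $d\ge c(g_Y+|T|+1)$, and let $\Sigma$ be a set of at
most $q^{d/4}$ points. Then there are points $R,R'\notin\Sigma$ of degrees $d$ and
$d+|S|$, and an admissible function $h$ which vanishes on $T\setminus S$, has
$S\cup\{R\}$ as its set of poles, and satisfies $B(h)\subseteq S\cup\{R,R'\}$.
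\end{lem}

\begin{proof}
Let $\mathfrak m$ be the sum of the points of $T\setminus S$. For $c$ large one has
$h_{\mathfrak m}\le q^{d/8}$, and by (\ref{weil}) every ray class of degree at least
$d$ contains more than $q^{d/4}+1$ points. Take $R\notin\Sigma$ of degree $d$, and
$R'\notin\Sigma\cup\{R\}$ in the ray class of $R+\sum_{Q\in S}Q$. There is a
function $b$ with divisor $R'-R-\sum_{Q\in S}Q$ and value $1$ on $T\setminus S$.
Put $h=(b-1)/4$ for $q$ odd, and $h=b-1$ for $q$ even.
\end{proof}

Now fix $k$. We apply Proposition \ref{fibre} twice. Each time the functions are
chosen one after another by Lemma \ref{exist}, with $\Sigma$ the set of points
$R,R'$ already used, so that they form an admissible family.

\medskip\noindent{\bf The base curve.}
Start from $\PP^1$ with coordinate $t$. Let $T=\PP^1(\F)$ and $S=\emptyset$, and
choose $r=\lceil\log_2(k+1)\rceil$ functions with $d=O(\log k)$. We get a curve $Y$
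of genus $O(k\log^2k)$, generated by functions $y_1,\dots,y_r$, in which every
rational point of $\PP^1$ splits completely. For each $\lambda\in\PP^1(\F)$, select
distinct points $Q_{0,\lambda},\dots,Q_{k,\lambda}$ above $t=\lambda$.

Let $A$ be the pole divisor of $t$ on $Y$. Then $\LL(A)=\langle1,t\rangle$. Indeed,
by Proposition \ref{fibre} any $f\in\LL(A)$ is a sum $\sum a_Iy_I$ with
$a_I\in\langle1,t\rangle$. Write $f=f_0+y_jf_1$ with $f_0,f_1$ free of $y_j$, and
let $R$ be the pole of the $j$-th function. Since $f$ is regular above $R$, the
function $f_1$ vanishes at all maximal ideals of the \'etale algebra $\OO'$ at $R$.
So $a_I$ vanishes at $R$ whenever $j\in I$. As $\deg R\ge2$, these $a_I$ are zero.

\medskip\noindent{\bf The curve $X_k$.}
On $Y$, let $T$ be the set of all $Q_{i,\lambda}$. For $i=1,\dots,k$, choose $h_i$
with $S=\{Q_{i,\lambda}:\lambda\in\PP^1(\F)\}$ and $d=O(k\log^2k)$. Call the
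resulting cover $\pi:X_k\to Y$, and put $G_k=\pi^*A+\sum H_i$.

The space $\LL(G_k)$ consists of the multilinear polynomials in $z_1,\dots,z_k$
with coefficients in $\langle1,t\rangle$. For such an $f$ and a vertex $u$ of the
cube $\{0,1\}^k$, write
$$f|_{z=u}=\alpha_u+\beta_ut,\qquad
\varphi_\lambda(u)=\alpha_u+\lambda\beta_u\quad(\lambda\in\F),\qquad
\varphi_\infty(u)=\beta_u .$$

All the $h_j$ vanish at $Q_{0,\lambda}$, so above it there is one rational point
$P_{u,\lambda}$ for each vertex $u$, given by $z=u$. At $Q_{i,\lambda}$ with
$i\ge1$, the function $h_i$ has a pole and the others vanish. So above it there is
one rational point $P_{e,\lambda}$ for each edge $e=uv$ in direction $i$, given by
$z_j=u_j$ for $j\ne i$. We call all of these the \emph{test points}.

\begin{prop}\label{tests}
The genus of $X_k$ and the degree of $G_k$ are $O(2^kk^2\log^2k)$. The map
$f\mapsto(\alpha_u,\beta_u)_u$ is an isomorphism from $\LL(G_k)$ onto
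$(\F^2)^{2^k}$, and
\begin{align*}
f\in\LL(G_k-P_{u,\lambda})&\iff\varphi_\lambda(u)=0,\\
f\in\LL(G_k-P_{uv,\lambda})&\iff\varphi_\lambda(u)=\varphi_\lambda(v).
\end{align*}
The point $P_{u,0}$ is outside the support of $G_k$, and $f(P_{u,0})=\alpha_u$.
\end{prop}

\begin{proof}
The first assertions follow from Proposition \ref{fibre} and multilinear
interpolation. Put $\tilde f=f$ if $\lambda\in\F$, and $\tilde f=f/t$ if
$\lambda=\infty$; this removes the contribution of $\pi^*A$ above $t=\lambda$. At
$P_{u,\lambda}$ the $z_j$ are regular and $\tilde f$ has value
$\varphi_\lambda(u)$.

For an edge $uv$ with $u_i=0$ and $v_i=1$, write $\tilde f=f_0+z_if_1$ with
$f_0,f_1$ free of $z_i$. At $P_{uv,\lambda}$ the functions $f_0,f_1$ are regular
and $z_i$ has a simple pole. Hence $f\in\LL(G_k-P_{uv,\lambda})$ if and only if
$f_1$ vanishes there. The value of $f_1$ there is
$\varphi_\lambda(v)-\varphi_\lambda(u)$.
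\end{proof}

\begin{ejplo}
The mechanism can already be seen on $Y=\PP^1$ over $\F_2$, with $A=0$ and
$$z_1^2+z_1=\frac{t}{t^3+1},\qquad z_2^2+z_2=\frac{t^4+t^2}{t^3+t+1}.$$
The genus is $11$. The divisor $G=H_1+H_2$ has degree $14$, and
$\LL(G)=\langle1,z_1,z_2,z_1z_2\rangle$. The four points above $t=0$ are the
vertices of a square, and the four points above $t=1,\infty$ are its edges. If $E$
is a set of edges, then $\ell(G-E)$ is the number of connected components of the
graph with these four vertices and edge set $E$. For all four edges one gets
$\ell(G-E)=1$, one more than the Riemann--Roch bound, because the graph has a cycle.
\end{ejplo}

\section{Linear systems via passing conditions}

We now translate an arbitrary linear system into a set of test points. We need
Bene\v s' theorem \cite{Ben}. Let $L=2\kappa-1$ and
$(i_1,\dots,i_L)=(1,2,\dots,\kappa,\dots,2,1)$. Then every permutation $\sigma$ of
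$\{0,1\}^\kappa$ factors as $\sigma_L\circ\dots\circ\sigma_1$, where $\sigma_j$ is a
permutation which changes at most the coordinate $i_j$. The factors can be found in
$O(\kappa2^\kappa)$ steps.

\begin{lem}\label{route}
For every $\kappa$ there is a cube $\{0,1\}^k$, with $2^k=O(\kappa2^\kappa)$, having
two disjoint $\kappa$-dimensional faces, the \emph{entrance} and the \emph{exit},
with the following property. Every bijection $\sigma$ from the entrance to the exit
is realized by vertex-disjoint paths which meet these faces only at their ends.
\end{lem}

\begin{proof}
Take the cube $\{0,1\}^\rho\times\{0,1\}^2\times\{0,1\}^\kappa$ with
$\rho=\lceil\log_2L\rceil$, and a path $\tau_1,\dots,\tau_L$ in the first factor.
Let $b_j=00$ for $j$ even and $b_j=11$ for $j$ odd. The entrance is
$(\tau_1,b_0,*)$ and the exit is $(\tau_L,b_L,*)$.

At stage $j$, for each $w\in\{0,1\}^\kappa$, use the path
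$$(\tau_j,b_{j-1},w),\quad(\tau_j,a,w),\quad(\tau_j,a,\sigma_jw),\quad
(\tau_j,b_j,\sigma_jw),$$
where $a=01$ if $w_{i_j}=0$ and $a=10$ otherwise. The two middle vertices may
coincide. Every vertex of this path determines $w$, so the paths of one stage are
disjoint. Join consecutive stages by the edges from $(\tau_j,b_j,w)$ to
$(\tau_{j+1},b_j,w)$.
\end{proof}

Consider a system of size at most $s$. Replace each equation
$\sum_{i=1}^r\lambda_ix_i=0$ by
$$w_0=0,\qquad w_i=w_{i-1}+\lambda_ix_i\quad(1\le i\le r),\qquad w_r=0,$$
with new unknowns $w_i$. Every solution extends uniquely to the new system. This
system has $O(s)$ unknowns and $O(s)$ \emph{gates} of the form $z=x+\lambda y$, and
it requires some of the new unknowns to be zero. Choose $\kappa$, depending only on
$s$, such that $2^\kappa=O(s)$ is large enough for the following layout in the cube
of Lemma \ref{route}.

\begin{itemize}
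\item Along a Hamiltonian path of the entrance, give the unknowns disjoint
intervals. The interval of $x$ has one vertex for each occurrence of $x$ in a gate,
and one spare vertex $u(x)$.
\item In the exit, give the gates disjoint $3$-dimensional faces. In the face of the
gate $z=x+\lambda y$, choose a vertex $v$, its \emph{centre}, and name its three
neighbours $v_1,v_2,v_3$. They are the ports for $x,y,z$ respectively.
\item Choose a bijection $\sigma$ which sends the vertex of each occurrence to its
port. Apply Lemma \ref{route}, and keep only the paths ending at ports.
\end{itemize}

The interval of $x$ and the kept paths leaving it form a tree $T_x$. These trees are
pairwise disjoint and contain no centre. Let $E$ be the sum of the following test
points, which are distinct:
\begin{description}
\item[(1)] $P_{e,0}$, for every edge $e$ of a tree;
\item[(2)] $P_{u,\infty}$, for every vertex $u$ which is neither a centre nor a port
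$v_2$;
\item[(3)] $P_{u,0}$, for every vertex $u$ which is neither a centre nor in a tree,
and for $u=u(w)$ whenever the unknown $w$ is required to be zero;
\item[(4)] $P_{v_2,-1}$, $P_{vv_1,0}$, $P_{vv_2,\infty}$ and $P_{vv_3,\lambda}$, for
every gate $z=x+\lambda y$.
\end{description}

\begin{thm}\label{A}
For every $s$ there is a $k$ such that $X_k$ has genus $O(s\log^4s)$ and the
following holds. From any linear system of size at most $s$ one can compute, in time
$s\log^{O(1)}s$, a sum $E$ of distinct test points such that $\LL(G_k-E)$ is
isomorphic to the solution space. If the system describes $C$, then
$C=C_L(D,G_k-E)$ for a suitable $D$. In particular,
$$g(C)=O\bigl(s(C)\log^4s(C)\bigr)$$
for every linear code $C$.
\end{thm}

\begin{proof}
We have $2^k=O(s\log s)$, so Proposition \ref{tests} gives the genus bound. The
running time is clear from the construction.

We read off the conditions defining $\LL(G_k-E)$ from Proposition \ref{tests}. By
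(1), $\alpha$ is constant on $T_x$; call its value $x$. By (2) and (3), $\beta$
vanishes outside the centres and the ports $v_2$, $\alpha$ vanishes outside the
centres and the trees, and the required unknowns are zero. For a gate, the first
three points in (4) give
$$\beta_{v_2}=y,\qquad\alpha_v=x,\qquad\beta_v=y.$$
Thus all the pairs $(\alpha_u,\beta_u)$ are determined by the values of the
unknowns. Since $\beta_{v_3}=0$, the only remaining conditions are the equations
$x+\lambda y=z$. Hence $f\mapsto(f(P_{u(x),0}))_x$ is an isomorphism from
$\LL(G_k-E)$ onto the solution space.

Finally, put $D=\sum_iP_{u(c_i),0}$. These points are outside the support of $G_k$.
They are not in $E$, because only new unknowns are required to be zero. Therefore
$C=C_L(D,G_k-E)$.
\end{proof}

\section{Adjoints in several variables}

We turn to the converse. The Brill--Noether method writes the elements of $\LL(G)$
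as quotients of adjoint polynomials. In the plane, the number of coefficients of an
adjoint can be quadratic in the genus. We show that with more variables it becomes
almost linear.

In this section $X$ is a curve of genus $g$ over a finite field $K$. We fix integers
$m,d,N$ with $2g<N\le d^m$, and we assume that $|K|>\max(N,d)$ and that $X$ has at
least $N$ rational points.

Let $S$ be a sum of $N$ distinct rational points. For $P\in S$, the space $\LL(S-P)$
is a hyperplane of $\LL(S)$, and $N<|K|$ hyperplanes cannot cover $\LL(S)$. So some
function has pole divisor $S$. Let $x$ be its inverse and let $\Theta$ be the pole
divisor of $x$. The extension $K(X)/K(x)$ is separable of degree $N$, and $x=0$
splits completely in it.

Since $\deg(2\Theta-S)>2g-2$, functions in $\LL(2\Theta)$ take arbitrary values on
$S$. Fix $\Lambda\subset K$ with $d$ elements. Choose
$z_1,\dots,z_m\in\LL(2\Theta)$ such that $z=(z_1,\dots,z_m)$ maps $S$ injectively
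into $\Lambda^m$.

\begin{lem}\label{jac}
There are $F_1,\dots,F_m\in K[x,Z_1,\dots,Z_m]$, of total degree at most $6md$, such
that $F_i(x,z)=0$ for all $i$ and
$\Delta=\det(\partial F_i/\partial Z_j)(x,z)\neq0$.
\end{lem}

\begin{proof}
Let $V$ be the $K(x)$-space of polynomials of degree less than $2d$ in each $Z_j$,
and let $v$ be its dimension. The $K(x)$-linear map
\begin{equation}\label{jet}
V\longrightarrow K(X)^{m+1},\qquad
F\longmapsto\bigl(F(z),\partial_1F(z),\dots,\partial_mF(z)\bigr)
\end{equation}
is surjective. To see this, extend scalars to $K((x))$. Expansion at the points of
$S$ identifies $K(X)\otimes K((x))$ with $K((x))^N$, and the matrix of (\ref{jet})
then has entries in $K[[x]]$. Modulo $x$ it gives the values and the first
derivatives at $N$ distinct points of $\Lambda^m$. This reduced map is surjective,
by Hermite interpolation in each variable.

Consequently $W=\{F\in V:F(z)=0\}$ has dimension $v-N$, and the gradient maps $W$
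onto $K(X)^m$.

Put $c=4md$, and call $F\in V$ \emph{small} if its coefficients are polynomials in
$x$ of degree less than $c$. Small polynomials have total degree at most $6md$, and
they form a $K$-space of dimension $cv$. Their values $F(z)$ lie in
$\LL((2c-3)\Theta)$, whose dimension is less than $2cN$. So the small elements of $W$
form a $K$-space of dimension greater than $c(v-2N)$.

Let $W'$ be their span over $K(x)$, of dimension $r$. Some projection to $r$
coordinates is injective on $W'$, so its small elements form a $K$-space of
dimension at most $cr$. Hence $r>v-2N$, that is, $W'$ has codimension less than $N$
in $W$. Its image under the gradient then has codimension less than $N$ in $K(X)^m$.
But a proper $K(X)$-subspace of $K(X)^m$ has codimension at least $N$ over $K(x)$.
Therefore the gradients of the small elements of $W$ span $K(X)^m$ over $K(X)$, and
we select $m$ independent ones.
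\end{proof}

The equations $F_i=0$ may have other components, even of higher dimension. This does
not affect the following argument.

\begin{thm}\label{BN}
Put $b=19m^2d$. For every divisor $G$ with $0\le\deg G\le N-g$ there is a function
$h_0\ne0$ such that the divisor $R=(h_0)-G+2b\Theta$ is effective, of degree at most
$2bN$, and
$$\LL(G)=\Bigl\{\frac{H(x,z)}{h_0}\;:\;H\in K[x,Z],\ \deg H\le b,\
H(x,z)\in\LL(2b\Theta-R)\Bigr\}.$$
\end{thm}

\begin{proof}
By successive divided differences, write
$$F_i(x,Z)-F_i(x,Z')=\sum_j(Z_j-Z_j')\,F_{ij}(x,Z,Z').$$
Let $\Psi=\det(F_{ij})=\sum_\alpha Z^\alpha\Psi_\alpha(x,Z')$. Its total degree is
at most $b_0=6m^2d$, and $\Psi(x,z,z)=\Delta$.

Let $\sigma$ run over the $N$ embeddings of $K(X)$ over $K(x)$ into a Galois
closure. By (\ref{jet}), $z$ generates $K(X)$ over $K(x)$. So for
$\sigma\ne\mathrm{id}$ the vector $z-\sigma z$ is non-zero. It lies in the kernel of
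the matrix $(F_{ij}(x,z,\sigma z))$, whence $\Psi(x,z,\sigma z)=0$. For every
$f\in K(X)$ we get
$$\Delta f=\sum_\sigma\sigma(f)\,\Psi(x,z,\sigma z)
=\sum_\alpha z^\alpha\,\mathrm{Tr}_{K(X)/K(x)}\bigl(f\,\Psi_\alpha(x,z)\bigr).$$
If $f\in\LL(\Theta)$, then $f\Psi_\alpha(x,z)\in\LL((2b_0+1)\Theta)$, and its trace
is a polynomial in $x$ of degree at most $2b_0+1$. Thus every element of
$\Delta\LL(\Theta)$ has the form $H(x,z)$ with $\deg H\le3b_0+1\le b$.

Since $\deg(\Theta-G)\ge g$, there is a non-zero $u\in\LL(\Theta-G)$. Put
$h_0=u\Delta$. Then $h_0\LL(G)\subseteq\Delta\LL(\Theta)$, and
$h_0\LL(G)=\LL(2b\Theta-R)$ by the definition of $R$. This proves the formula.
Finally,
$$R=\bigl[(u)+\Theta-G\bigr]+\bigl[(\Delta)+2b_0\Theta\bigr]+(2b-2b_0-1)\Theta$$
is effective, of degree $2bN-\deg G$.
\end{proof}

\section{Sparse systems for $\LL(G)$}

It remains to express the passing conditions of Theorem \ref{BN} by a small system.
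A \emph{linear circuit} is a sequence of assignments $w=\lambda x+\mu y$ with
constant coefficients. Taking all inputs and computed values as unknowns turns it
into a linear system of proportional size. The next lemma is the basic form of the
method of \cite{BGKM}.

\begin{lem}\label{mme}
Let $K/K_0$ be an extension of finite fields of degree $a$, with $q_0=|K_0|>ab$. Fix
$\xi_1,\dots,\xi_l\in K^v$. On polynomials of total degree at most $b$ in $v$
variables, the map $H\mapsto(H(\xi_i))_i$ has a linear circuit over $K$ of size
$O(vq_0^{v+1}+lq_0)$.
\end{lem}

\begin{proof}
Evaluate $H$ on the whole grid $K_0^v$, one variable at a time, with $O(vq_0^{v+1})$
assignments. Write $K=K_0(\theta)$ and $\xi_i=\gamma_i(\theta)$, where
$\gamma_i\in K_0[U]^v$ has degree less than $a$. The polynomial $H(\gamma_i(U))$ has
degree less than $q_0$. So $H(\xi_i)$ is a fixed linear combination of the values
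$H(\gamma_i(u))$ for $u\in K_0$, and these are grid values.
\end{proof}

\begin{thm}\label{B}
Let $C=C_L(D,G)$ be an AG code of length $n$ on a curve $X$ of genus $g$ over $\F$,
with $G$ arbitrary, and put $M=n+g$. Then
$$s(C)\le M\exp\bigl(O(\sqrt{\log M\log\log M})\bigr).$$
\end{thm}

\begin{proof}
We may assume that $M$ is large and that $0\le\deg G<n+2g$, since otherwise $C$ is
$0$ or $\F^n$.

\medskip\noindent{\bf Choosing the field.} Put
$$N=n+3g+1,\quad m=\Bigl\lceil\sqrt{\log N/\log\log N}\Bigr\rceil,\quad
d=\lceil N^{1/m}\rceil,\quad a=3\lceil\log_2N\rceil,$$
and $b=19m^2d=N^{o(1)}$. Let $K_0$ be the smallest extension of $\F$ with more than
$ab$ elements, so that $q_0=|K_0|\le qab$. Let $K$ be its extension of degree $a$.
Then $|K|\ge N^3$, and $X$ has at least $N$ points over $K$ by Weil's bound. So
Theorem \ref{BN} applies over $K$, where $D$ and $G$ define the code $C\otimes K$.

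\medskip\noindent{\bf Writing the conditions.} The coefficients of $H$ will be
auxiliary unknowns. Let $H^*$ be the homogenization of $H$, a form of degree $b$ in
$m+2$ variables. Let $P$ be a point of multiplicity $\mu_P>0$ in $R+D$, and let
$\vartheta_P$ be a local equation of $2\Theta$ at $P$. Denote by $\rho_P(H)$ the
class of
$$\vartheta_P^{\,b}H(x,z)=H^*(\vartheta_P,\vartheta_Px,\vartheta_Pz_1,\dots,
\vartheta_Pz_m)$$
in $\OO_P/\mathfrak m_P^{\mu_P}$. As $K$ is perfect, this algebra is isomorphic to
$K[U]/(\psi_P^{\mu_P})$ with $\psi_P$ irreducible of degree $\deg P$. We take
$\psi_P=U$ when $P$ is rational.

The condition $H(x,z)\in\LL(2b\Theta-R)$ says that $\rho_P(H)=0$ for $P\notin D$, and
that $\rho_P(H)$ is a scalar multiple of $U^{\mu_P-1}$ for $P\in D$. In the second
case $\vartheta_P^{\,b}h_0$ has order exactly $\mu_P-1$ at $P$, because $G$ is
disjoint from $D$. So the scalar is a fixed non-zero multiple of the value of
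$H(x,z)/h_0$ at $P$.

Put $e_P=\mu_P\deg P$, so that $\sum e_P\le2bN+n\le3bN$. By Theorem \ref{BN}, the
code $C\otimes K$ is described by a circuit for $H\mapsto(\rho_P(H))_P$, together
with $\sum e_P$ equations of at most two terms each.

\medskip\noindent{\bf Bounding the size.} Represent the classes of the $m+2$
arguments of $H^*$ by polynomials in $U$ of degree less than $e_P$. Substituting them
in $H^*$ gives a polynomial of degree less than $be_P\le|K|$. We evaluate it at
$be_P$ elements of $K$, interpolate, and reduce modulo $\psi_P^{\mu_P}$. For fixed
nodes and modulus, the last two steps have linear circuits of size
$be_P\log^{O(1)}N$ \cite[Ch.~9--10]{GG}. The first step asks for at most $3b^2N$
values of $H^*$ in total, and Lemma \ref{mme} provides them. Since $d^m\le2^mN$, the
whole size is at most
$$O\bigl(m\,(qab)^{m+3}\bigr)+b^3N\log^{O(1)}N\;\le\;N\,d^3\,(\log N)^{O(m)}.$$
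This has the required form, by the choice of $m$.

\medskip\noindent{\bf Returning to $\F$.} Write the auxiliary unknowns and the
equations in an $\F$-basis of $K$, and let $c_1,\dots,c_n$ range over $\F$. The size
grows by a factor $O([K:\F]^2)=\log^{O(1)}N$. The new system describes
$(C\otimes K)\cap\F^n=C$.
\end{proof}

\section{Complexity of the construction of AG codes}

We now return to the two problems of \cite{CF}. Algorithms are randomized, with
bounded error, on a random access machine. They may use precomputed data
(\emph{advice}), whose length is counted in the running time. Consider the following
problems.

\begin{description}
\item[Sparse rank.] Given a matrix over $\F$ as a list of at most $s$ non-zero
entries, compute its rank. The advice depends only on $s$.
\item[Riemann--Roch dimension.] A curve of genus $g$, a sum $D$ of $n$ distinct
rational points and a divisor $G$ are fixed, and the advice may depend on them in any
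way. Given a divisor $E$ with $0\le E\le D$, compute $\ell(G-E)$. The size is
$M=n+g+|\deg G|$.
\end{description}

Wiedemann's method solves the first problem in time $s^{2+o(1)}$ \cite{Wie,KS}. We
know of no smaller exponent, and over the reals the exponent $2$ is conjectured to be
optimal \cite{BV}.

\begin{thm}\label{equiv}
Let $\alpha\ge1$. The Riemann--Roch dimension problem can be solved for all curves in
time $M^{\alpha+o(1)}$ if and only if the sparse rank problem can be solved in time
$s^{\alpha+o(1)}$. In particular, it can be solved in time $M^{2+o(1)}$, and any
smaller exponent would improve on Wiedemann's.
\end{thm}

\begin{proof}
Given a matrix, discard its zero columns and apply Theorem \ref{A} to the system it
defines. The rank is the number of remaining columns minus $\ell(G_k-E)$. Take for
$D$ the sum of all test points. The data $X_k,D,G_k$ depend only on $s$, and
$M=O(s\log^4s)$. This proves one implication.

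Conversely, move $G$ in its class so that it is disjoint from $D$. By Theorem
\ref{B}, some system of size $M^{1+o(1)}$ describes $C=C_L(D,G)$. Let $\nu(E)$ be the
dimension of its solution space after adding the equations $c_i=0$ for $P_i\in E$.
Both $\nu(E)-\nu(D)$ and $\ell(G-E)-\ell(G-D)$ equal the dimension of the subcode of
$C$ vanishing on $E$. Store the system, the integer $\ell(G-D)-\nu(D)$ and the advice
for the rank algorithm. Then one sparse rank computation gives $\ell(G-E)$.
\end{proof}

The lower bound also holds for the Weierstrass semigroup $\Gamma_{P'}$ at a rational
point $P'$.

\begin{thm}\label{WS}
With advice depending only on $s$, any linear system of size at most $s$ can be
transformed, in time $s\log^{O(1)}s$, into the equations of a curve $X'$ of genus
$s\log^{O(1)}s$, a rational point $P'$ and integers $j,\nu$, such that the solution
space has dimension
$$\#\{\,l\in\Gamma_{P'}\;:\;l\le j+p\nu,\ \ l\equiv j\pmod p\,\}.$$
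\end{thm}

\begin{proof}
Take $X_k$, of genus $g$, and $E$ as in Theorem \ref{A}. Let $P=P_{u,1}$ for a fixed
vertex $u$ of the entrance. This point never occurs in $E$.

\medskip\noindent{\bf A function with poles at $E$.} Let $T'$ consist of $T$ and the
poles of the $h_i$ on $Y$. Fix a point $R_0$ of $Y$, outside $T$ and the branch sets,
of degree $k^{O(1)}$ and greater than $2g_Y+\deg T'$. By Riemann--Roch, for each
$Q\in T$ there is a function $a_Q\in\LL(R_0+Q)$ vanishing on $T'\setminus\{Q\}$,
whose order at $Q$ is $-1$ if $Q=Q_{0,\lambda}$ and $0$ otherwise.

Put $\delta_0(z)=1-z$ and $\delta_1(z)=z$. To the test points $P_{u,\lambda}$ and
$P_{uv,\lambda}$, with $uv$ in direction $i$, attach respectively
$$a_{Q_{0,\lambda}}\prod_l\delta_{u_l}(z_l)\qquad\text{and}\qquad
a_{Q_{i,\lambda}}\,z_i\prod_{l\ne i}\delta_{u_l}(z_l).$$
Each of these has a simple pole at its test point. The product cancels the poles at
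the other points of the same fibre, and $a_Q$ cancels the poles of the $z_l$ in the
other fibres. So the only other poles are simple ones above $R_0$.

Let $\eta_E$ be the sum of these functions over the points of $E$. It has the form
$\sum_Qa_Qf_Q$, where the $f_Q$ are multilinear polynomials over $\F$. Each $f_Q$ is
computed in $O(k2^k)$ operations.

\medskip\noindent{\bf A fixed function.} By (\ref{weil}), applied to $X_k$ with
$\mathfrak m=0$, there are an integer $\nu=2^kk^{O(1)}$ and a point $R_1$ of $X_k$,
of degree greater than $\deg\pi^*R_0$, such that
$$R_1\sim\nu P-G_k-2\pi^*R_0 .$$
Take $j\in\{2g,2g+1\}$ prime to $p$. By Riemann--Roch, some function $\eta_0$ has
pole divisor exactly $jP+R_1+(p+1)\pi^*R_0$. It is a quotient of two elements of
$\LL(G_k+a\pi^*A)$ for some $a=k^{O(1)}$. By Proposition \ref{fibre} it can thus be
written with $2^kk^{O(1)}$ coefficients. It does not depend on $E$, and it is part of
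the advice.

\medskip\noindent{\bf The cover.} Define $X'\to X_k$ by $w^p-w=\eta_0+\eta_E$. The
poles of the right-hand side are $P$, $R_1$, the points of $E$ and those of
$\pi^*R_0$. Their orders are $j$, $1$, $1$ and $p+1$, all prime to $p$. So they are
totally ramified, and $X'$ has genus $2^kk^{O(1)}$ \cite[Prop.~3.7.8]{Sti}. Let $P'$
be the point above $P$.

Consider a function $\sum_{i=0}^{p-1}f_iw^i$ with $f_i\in\F(X_k)$. Above each pole,
its non-zero terms have distinct orders modulo $p$. Elsewhere, $1,w,\dots,w^{p-1}$ is
a local integral basis. Hence the function is regular outside $P'$ if and only if each
term is. Its pole order at $P'$ is congruent to $j$ modulo $p$ exactly when the term
$f_1w$ has the largest pole there.

Now $f_1w$ is regular outside $P'$, with pole order at most $j+p\nu$, if and only if
$$f_1\in\LL(\nu P-E-R_1-2\pi^*R_0)\cong\LL(G_k-E).$$
That pole order is $j-p\,v_P(f_1)$. Since $P$ is rational, $v_P$ takes exactly
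$\ell(G_k-E)$ values on the non-zero elements of this space.
\end{proof}

Theorems \ref{A} and \ref{B} also say which codes can be constructed on curves of
small genus, and how hard they are to recognize.

\begin{cor}
\leavevmode
\begin{description}
\item[(a)] Cyclic codes, Reed--Muller codes, and codes having a parity-check matrix
with $O(n)$ non-zero entries, all have genus at most $n\log^{O(1)}n$.
\item[(b)] If $C,C'\subseteq\F^n$ come from any two curves of genus at most $g$, then
$C+C'$ and $C\cap C'$ have genus at most $(n+g)^{1+o(1)}$.
\item[(c)] Under the learning parity with noise assumption over $\F$, for every
$\varepsilon>0$, no polynomial-time algorithm distinguishes codes of length $n$ and
genus at most $n^{1+\varepsilon}$ from those of genus at least $n^{2-\varepsilon}$.
\end{description}
\end{cor}

\begin{proof}
The codes in (a) have $s(C)\le n\log^{O(1)}n$: by fast multiplication with the
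generator polynomial, by evaluation one variable at a time, and by definition,
respectively. For (b), both $s(C+C')$ and $s(C\cap C')$ are $O(s(C)+s(C'))$.

For (c), it is proved in \cite{VZ} that, under this assumption and for every
$\eta>0$, there is a distribution of $r\times r$ matrices $B$ with linear circuits of
size $r^{1+\eta}$ which no polynomial-time algorithm distinguishes from the uniform
one. By Theorem \ref{A}, the code generated by $(I\,|\,B)$ then has genus at most
$r^{1+\eta+o(1)}$. On the other hand, systems of size $s$ describe only
$\exp(O(s\log s))$ codes. So for uniform $B$ the code has $s(C)\ge r^{2-o(1)}$ with
probability tending to $1$, and then its genus is at least $r^{2-o(1)}$ by Theorem
\ref{B}.
\end{proof}

\begin{nota}
The lower bounds above are reductions from sparse rank, not unconditional bounds. The
hard divisors have degree less than the genus, and the hard curves are given by towers
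of equations. So nothing is claimed about the cost in terms of the degree of a plane
model, or about decoding within the designed distance. Theorem \ref{B} provides a
linear system, and not an encoding circuit.
\end{nota}

In conclusion, the length plus the genus of a code measures, up to a subpolynomial
factor, the size of its sparsest description. At this precision, the question of
which linear codes are algebraic-geometric has a complete answer, and computing
$\ell(G)$ on a preprocessed curve is the same problem as sparse linear algebra.

\begin{thebibliography}{99}

\bibitem{ACL} S. Abelard, A. Couvreur and G. Lecerf, Efficient computation of
Riemann--Roch spaces for plane curves with ordinary singularities, \emph{Appl. Algebra
Engrg. Comm. Comput.} 35 (2024), 739--804.

\bibitem{BV} M. Bafna and N. Vyas, Optimal fine-grained hardness of approximation of
linear equations, arXiv:2106.13210.

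\bibitem{Ben} V. E. Bene\v s, \emph{Mathematical Theory of Connecting Networks and
Telephone Traffic}, Academic Press, 1965.

\bibitem{BGKM} V. Bhargava, S. Ghosh, M. Kumar and C. K. Mohapatra, Fast, algebraic
multivariate multipoint evaluation in small characteristic and applications,
\emph{Proc. STOC} 2022.

\bibitem{CF} A. Campillo and J. I. Farr\'an, Symbolic Hamburger-Noether expressions of
plane curves and construction of AG codes, arXiv preprint, 1999.

\bibitem{Cou} J.-M. Couveignes, Enumerating number fields, arXiv:1907.13617; Short
models of global fields, arXiv:2011.01759.

\bibitem{CG} J.-M. Couveignes and J. Gasnier, Explicit Riemann-Roch spaces in the
Hilbert class field, arXiv:2309.06754.

\bibitem{CMP} A. Couvreur, I. M\'arquez-Corbella and R. Pellikaan, Cryptanalysis of
McEliece cryptosystem based on algebraic geometry codes and their subcodes,
\emph{IEEE Trans. Inform. Theory} 63 (2017).

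\bibitem{For} G. D. Forney, Codes on graphs: normal realizations, \emph{IEEE Trans.
Inform. Theory} 47 (2001).

\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, 3rd
ed., Cambridge University Press, 2013.

\bibitem{GV} G. van der Geer and M. van der Vlugt, Fibre products of Artin--Schreier
curves and generalized Hamming weights of codes, \emph{J. Combin. Theory Ser. A} 70
(1995).

\bibitem{Hess} F. Hess, Computing Riemann--Roch spaces in algebraic function fields and
related topics, \emph{J. Symbolic Comput.} 33 (2002).

\bibitem{KS} E. Kaltofen and B. D. Saunders, On Wiedemann's method of solving sparse
linear systems, \emph{Proc. AAECC-9}, 1991.

\bibitem{KM} K. Khuri-Makdisi, Asymptotically fast group operations on Jacobians of
general curves, \emph{Math. Comp.} 76 (2007).

\bibitem{Li} M. Li, Two fast encoding algorithms for AG codes from the
Garcia-Stichtenoth towers, arXiv:2612.19112.

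\bibitem{NW} A. K. Narayanan and M. Weidner, Subquadratic time encodable codes beating
the Gilbert--Varshamov bound, \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{PSW} R. Pellikaan, B.-Z. Shen and G. J. M. van Wee, Which linear codes are
algebraic-geometric?, \emph{IEEE Trans. Inform. Theory} 37 (1991), 583--602.

\bibitem{Ros} M. Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.

\bibitem{SS} G. Scheja and U. Storch, \"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten, \emph{J. Reine Angew. Math.} 278/279 (1975).

\bibitem{Sri} S. Srinivasan, A short proof that all linear codes are weakly
algebraic-geometric using Bertini theorems of B. Poonen, arXiv:1303.3341.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed.,
Springer, 2009.

\bibitem{VZ} V. Vaikuntanathan and O. Zamir, Improving algorithmic efficiency using
cryptography, arXiv:2502.13065. See also M. Braverman and S. Newman,
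arXiv:2502.13060.

\bibitem{Wie} D. Wiedemann, Solving sparse linear equations over finite fields,
\emph{IEEE Trans. Inform. Theory} 32 (1986).

\end{thebibliography}

\end{document}
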